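# Radon inversion in superspace in every codimension and every superdimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transform $R$ that integrates a Schwartz function on $\mathbb R^{m|2n}$ over affine superplanes of arbitrary dimension $d|2b$. We prove
$$(-\Delta)^{D/2}R^*R=(2\pi)^DA\cdot\mathrm{id},\qquad D=d-2b,$$
compute $A$ exactly, and give the corresponding plane wave decomposition of the delta distribution. The constant $A$ can vanish. We determine exactly when $R$ has an orthosymplectically equivariant left inverse, and we invert $R$ explicitly whenever it is injective. For hyperplanes we obtain the plane wave decompositions of the delta distribution and of the Cauchy kernel in odd negative superdimension, which were left open by Guzmán Adán, Sabadini and Sommen.

## 1. Previous results and what is new

Let $m\ge1$ and $M=m-2n$. The hyperplane Radon transform $R_{m|2n}$ on $\mathbb R^{m|2n}$ was introduced by De Bie [DB] and by Coulembier, De Bie and Sommen [CDS]. The best inversion results known to us are those of Guzmán Adán, Sabadini and Sommen [GSS]. Their main theorem is
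$$(-\Delta)^{\frac{M-1}2}R_{m|2n}^*R_{m|2n}f=2^M\pi^{M-1}f. \tag{1}$$

When $M\notin\{-1,-3,\dots\}$, they also give a plane wave decomposition of $\delta$ and explicit inversion formulas. These use the decomposition of the Cauchy kernel in [GA], which has the same restriction. For $M\in\{0,-2,\dots\}$ the formulas contain an extra polynomial term. The odd negative case is postponed in [GSS] to future work. We know of no later treatment of that case, or of superplanes of higher codimension. For $n=0$, inversion in all codimensions is classical [Fu], [He, Ch. I, §6].

This paper proves the following.

* Theorem 1 extends (1) and the plane wave decomposition to superplanes of arbitrary even and odd codimension, with no excluded superdimension.
* Theorem 2 evaluates the constant, which is the volume of an orthosymplectic supergrassmannian.
* Theorem 3 gives a necessary and sufficient condition for equivariant inversion. In particular, the polynomial term in [GSS] cannot be absorbed into the plane waves.
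* Corollary 4 settles the case left open in [GSS].

Volumes of complex supergrassmannians were studied by Voronov [Vo] and computed by Serganova and Sherman [SS]. Non-vanishing of such volumes is tied to the theory of defect and splitting subgroups [SS, SV, SSV]. The contribution of Theorem 2 is the exact orthosymplectic value, and we claim no novelty for the role of the defect. Like [SS], we compare two fibrations of a flag space. In place of their localization argument we use Fourier duality.

## 2. Setting

### Superspace

We use the normalizations of [GSS]. On $V=\mathbb R^{m|2n}$ write $x=(\underline x,\theta)$ and
$$|x|^2=\langle x,x\rangle=|\underline x|^2+q,\qquad q=-\sum_{i=1}^n\theta_{2i-1}\theta_{2i}.$$
The integral $\int dx$ is the Lebesgue integral composed with $\pi^{-n}\partial_{\theta_{2n}}\cdots\partial_{\theta_1}$. The spaces $\mathcal S(V)$ and $\mathcal S'(V)$ are the usual ones tensored with the Grassmann algebra, and $(T,\phi)$ denotes their pairing. Supports refer to $\underline x$.

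We use the Fourier transform $\mathcal Ff(\xi)=\hat f(\xi)=\int e^{-2\pi\mathrm i\langle x,\xi\rangle}f(x)\,dx$. It satisfies $\mathcal F^2f(x)=f(-x)$, and it turns the super Laplacian $\Delta$ into multiplication by $-4\pi^2|\xi|^2$ ([DB], after rescaling). For $\gamma_t=e^{-\pi t|x|^2}$ we have
$$\int\gamma_t\,dx=t^{-M/2},\qquad \hat\gamma_t=t^{-M/2}\gamma_{1/t}.$$

Put
$$\mathcal N=\{0,-2,-4,\dots\},\qquad \sigma_s=\frac{2\pi^{s/2}}{\Gamma(s/2)},\qquad p_j(x)=\frac{(-\pi|x|^2)^j}{j!}.$$
The zeros of $\sigma_s$ are the points of $\mathcal N$. Set $P_V=p_j$ if $M=-2j\in\mathcal N$, and $P_V=0$ otherwise.

For $m\ge1$, let
$$\rho_\lambda=\sum_{i=0}^n\binom{\lambda/2}{i}q^i\,|\underline x|^{\lambda-2i}$$
be the meromorphic family of tempered distributions that continues $|x|^\lambda$. A superscript, as in $\rho^V_\lambda$ or $p_j^V$, indicates the space.

### Invariant integrals

Let $G_V$ be the compact form of $OSp(m|2n)$. It has body $O(m)\times USp(2n)$ and a complex-valued structure sheaf, so it is a cs Lie supergroup as in [SV, SSV]. It preserves $\langle\cdot,\cdot\rangle$ and $dx$. Formulas involving points are read in terms of generalized points. A distribution on $V$ is called *invariant* if it is $G_V$-invariant. Since $-1\in G_V$, we have $\mathcal F^2T=T$ for invariant $T$.

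A *block subgroup* is a product of groups $G_W$ over mutually orthogonal coordinate summands $W\subset V$. We use the standard facts that, for $L\subset H\subset G$, the map $G/L\to G/H$ is a bundle with fibre $H/L$, and that an isotropy-invariant Berezin density at the base point extends uniquely to an invariant density. See [AH], and [SV, SSV] for the cs setting.

For block subgroups $L\subset H$, the form $\beta(X,Y)=-\frac12\operatorname{str}(XY)$ is nondegenerate on the tangent space $\mathfrak h\cap\mathfrak l^\perp$ of $H/L$. We normalize the invariant density on $H/L$ at the base point as follows:

* on the real even part, a basis with $\beta(X_i,X_j)=\pm\delta_{ij}$ spans volume $1$;
* on the odd part, $e^{-\pi\beta(\theta,\theta)}$ has Berezin integral $1$.

This rule is preserved by isometries and is multiplicative in orthogonal sums. For block subgroups $L\subset H\subset G$ it gives
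$$\int_{G/L}\psi=\int_{G/H}\int_{H/L}\psi(g\eta)\,d\eta\,dg. \tag{2}$$
Indeed, both sides define invariant densities, and these agree at the base point. No signs occur, because all odd dimensions are even.

A prime denotes removal of one even coordinate, so $V=\mathbb Re_1\oplus V'$. The supersphere is $S_V=G_V/G_{V'}$. For $y\in V'$, the element $X_y=y\langle e_1,\cdot\rangle-e_1\langle y,\cdot\rangle$ satisfies $X_ye_1=y$ and $\beta(X_y,X_y)=|y|^2$. Hence
$$dx=r^{M-1}dr\,dw\quad\text{on }V\setminus0=(0,\infty)\times S_V,$$
since both sides are invariant, have the same homogeneity, and agree at $e_1$. Thus $dw$ is the supersphere integral of [CDS, GSS]. Its total mass is $\sigma_M$ [CDS].

### The transform

Fix an orthogonal decomposition
$$V=E\oplus F,\qquad E=\mathbb R^{k|2a},\quad F=\mathbb R^{d|2b},\qquad K=k-2a,\quad D=d-2b,$$
so that $M=K+D$. If $k\ge1$, take $e_1\in E$. Put
$$G=G_V,\qquad H=G_E\times G_F,\qquad \mathrm{Gr}=G/H,\qquad v(E,F)=\int_{\mathrm{Gr}}dg.$$

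The affine superplanes $g(u+F)$, $u\in E$, are parametrized by $\Xi=G\times_HE$. Let $\mathcal S(\Xi)$ be the space of smooth $\mathcal S(E)$-valued functions $\varphi(g,u)$ on $G$ with $\varphi(g\eta,u)=\varphi(g,\eta u)$ for $\eta\in H$. For $f\in\mathcal S(V)$ define
$$Rf(g,u)=\int_Ff\big(g(u+y)\big)\,dy,\qquad R^*\varphi(x)=\int_{\mathrm{Gr}}\varphi\big(g,(g^{-1}x)_E\big)\,dg.$$
Taylor expansion in the nilpotent part of $g$ produces only derivatives of $f$ and polynomial factors. Since the body of $G$ is compact, $R:\mathcal S(V)\to\mathcal S(\Xi)$ is continuous.

For an invariant $h\in\mathcal S'(E)$, the superposition of plane waves $R^*h=\int_{\mathrm{Gr}}h((g^{-1}x)_E)\,dg$ is the distribution
$$(R^*h,f)=\int_{\mathrm{Gr}}\big(h,Rf(g,\cdot)\big)\,dg.$$

The function $R^*Rf$ may grow polynomially, so we specify the meaning of the fractional Laplacian. Choose $\chi\in C^\infty(\mathbb R^m)$ equal to $0$ near the origin and to $1$ outside a ball. Whenever the limit exists, set
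$$(-\Delta)^{D/2}\Psi=\lim_{\varepsilon\to0}\mathcal F^{-1}\big[\chi(\underline\xi/\varepsilon)(2\pi|\xi|)^D\hat\Psi\big]. \tag{3}$$

## 3. Results

**Theorem 1 (inversion).** *Let $m\ge1$. Then $R$ is injective if and only if $k\ge1$. Assume $k\geq 1$ and put $A=v(E',F)$. Let $h_0\in\mathcal S'(E)$ be the constant term at $\lambda=D$ of the Laurent series of*
$$\frac{\sigma_{-\lambda}}{\sigma_{\lambda+K}}\,\rho^E_{-\lambda-K}.$$
*The following hold for all $f\in\mathcal S(V)$.*

**(a)** *We have*
$$(-\Delta)^{D/2}R^*Rf=(2\pi)^DA\,f,$$
*and the limit (3) converges uniformly with all derivatives.*

**(b)** *With $h_0*Rf$ denoting convolution in $u$,*
$$R^*h_0=A(\delta-P_V),\qquad R^*(h_0*Rf)=A(f-P_V*f).$$
*The polynomial $P_V*f$ is obtained from $Rf$ by formula (12) below.*

**(c)** *$A\ne0$ if and only if*
$$(K\ge1\text{ and }D\ge0)\quad\text{or}\quad\big(K\le2,\ D\le1\text{ and }(K-1)D\text{ is even}\big). \tag{4}$$

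**(d)** *Whether or not $A$ vanishes, $f$ is recovered from $Rf$ by formula (13) below.*

For hyperplanes, $E=\mathbb R^{1|0}$ and $A=1$. Moreover $Rf(g,pe_1)=R_{m|2n}f(ge_1,p)$ and $R^*=\frac12R^*_{m|2n}$. So (a) reduces to (1).

To evaluate $A$ in general, define nonzero numbers $\tau_s$ and $\Omega_s$ for $s\in\mathbb Z$ by
$$\tau_s=\sigma_s\quad(s\notin\mathcal N),\qquad \tau_{-2j}=(-1)^j\,j!\,\pi^{-j},\qquad \Omega_0=1,\quad \Omega_s=\tau_s\Omega_{s-1}.$$
The *defect* of $\mathbb R^{m|2n}$ is $\operatorname{df}\mathbb R^{m|2n}=\min(\lfloor m/2\rfloor,n)$.

**Theorem 2 (the constant).** *For all $E,F$, including the case $m=0$,*
$$v(E,F)=C(E,F)\,\frac{\Omega_M}{\Omega_K\Omega_D},\qquad
C(E,F)=\begin{cases}\dbinom{\operatorname{df}V}{\operatorname{df}F}&\text{if }\operatorname{df}V=\operatorname{df}E+\operatorname{df}F,\\[2mm]0&\text{otherwise.}\end{cases}$$
*In particular, $v(E,F)\ne0$ if and only if either $K,D\ge0$, or $K,D\le1$ and $KD$ is even.*

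**Theorem 3 (sharpness).** *Let $k\ge1$. The following are equivalent.*

1. *There is an invariant $h\in\mathcal S'(E)$ with $R^*h=\delta$.*
2. *There is a continuous $G$-equivariant linear map $\mathcal L:\mathcal S(\Xi)\to C^\infty(V)$ with $\mathcal LR=\mathrm{id}$.*
3. *Condition (4) holds, and either $M\notin\mathcal N$ or $D=0$.*

In the next statement, $\partial_{\mathbf x}$ is the super Dirac operator and $\mathbf w$ is the Clifford vector associated with $w$, as in [GSS]. We need only the identities $\partial_{\mathbf x}\langle x,w\rangle=-\mathbf w$, $\mathbf w^2=-|w|^2$ and $\partial_{\mathbf x}^2=-\Delta$.

**Corollary 4 (odd negative superdimension).** *Let $M=-N$ with $N$ odd and positive, and put*
$$c_N=\frac{(-1)^{(N+1)/2}(2\pi)^{N+1}}{4\,N!}.$$
*Then*
$$\delta(x)=c_N\int_{S_V}|\langle x,w\rangle|^N\,dw,$$
$$f(x)=c_N\int_{S_V}\int_{\mathbb R}|p|^N\,R_{m|2n}f\big(w,p+\langle x,w\rangle\big)\,dp\,dw.$$
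*Moreover, with $z=\langle x,w\rangle-x_0\mathbf w$ and $-\mathbf w$ playing the role of the imaginary unit,*
$$\Phi(x_0,x)=\frac{c_N}{2\pi}\int_{S_V}\mathbf w\,z^N\log(-z^2)\,dw$$
*satisfies $(\partial_{\mathbf x}-\partial_{x_0})\Phi=\delta(x_0)\delta(x)$. Every tempered fundamental solution of this operator equals $\Phi$ plus a monogenic polynomial.*

## 4. Invariant distributions

In this section $m\ge1$. Write $\Sigma\phi(r)=\int_{S_V}\phi(rw)\,dw$. For large $\operatorname{Re}\lambda$, the coefficients of $\rho_\lambda$ vanish to high order at the origin. A radial cutoff therefore produces no boundary term, and
$$(\rho_\lambda,\phi)=\int_0^\infty r^{\lambda+M-1}\Sigma\phi(r)\,dr. \tag{5}$$
By continuation, all Laurent coefficients of $\rho_\lambda$ are invariant.

**Lemma 5.** *The family $\rho_\lambda$ can have poles only where $\lambda+M\in\mathcal N$. It is holomorphic at $\lambda=0$, and*
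$$\hat\rho_\lambda=\frac{\sigma_{-\lambda}}{\sigma_{\lambda+M}}\rho_{-\lambda-M},\qquad \rho_0=1-\hat P_V.$$

The term $\hat P_V$ is the boundary term familiar from polar coordinates in superspace; compare [CDS, AP].

*Proof.* The poles of $|\underline x|^{\lambda-2i}$ satisfy $\lambda+M+2(n-i)\in\mathcal N$. This gives the first assertion.

On $\mathbb R^m$ put $\kappa_s=\pi^{-s/2}\Gamma(s/2)|\underline x|^{-s}$ and $\underline p_t=(-\pi|\underline x|^2)^t/t!$. Classically $\hat\kappa_s=\kappa_{m-s}$ [GS]. The poles of $\kappa_s$ are simple. For $t=0,1,\dots$, they lie at $s=-2t$, with residue $2\underline p_t$, and at $s=m+2t$, with residue $-2\mathcal F\underline p_t$.

Put $q_i=(-\pi q)^i/i!$. The fermionic Fourier transform sends $e^{-\pi tq}$ to $t^ne^{-\pi q/t}$, so it sends $q_i$ to $q_{n-i}$. The definition of $\rho_\lambda$ gives
$$\frac2{\sigma_s}\rho_{-s}=\sum_{i=0}^nq_i\,\kappa_{s+2i}. \tag{6}$$
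The Fourier transform of the right side is
$$\sum_iq_{n-i}\,\kappa_{M-s+2(n-i)}=\frac{2}{\sigma_{M-s}}\rho_{s-M}.$$
This proves the formula for $\hat\rho_\lambda$.

Since $\sigma_s=s+O(s^2)$, equation (6) shows that $\rho_{-s}$ is holomorphic at $0$. Its value there is half the residue of the right side. The term $i=0$ contributes $1$. Other terms contribute only if $2i=m+2t$ with $t\ge0$. This requires $M=-2j\in\mathcal N$ and $0\le t\le j$. Their total contribution is
$$-\mathcal F\sum_{t=0}^jq_{j-t}\,\underline p_t=-\hat p_j.\qquad\square$$

Call $T$ *homogeneous of degree $\lambda$* if $(T,\phi(t\,\cdot))=t^{-\lambda-M}(T,\phi)$ for $t>0$.

**Lemma 6.** *Let $T\in\mathcal S'(V)$ be invariant.*

**(a)** *There is a unique $T^{\rm rad}\in\mathcal D'(0,\infty)$ with $(T,\phi)=(T^{\rm rad},\Sigma\phi)$ for all $\phi\in C_c^\infty(V\setminus0)$.*

**(b)** *If $T$ is supported at $0$, it is a finite linear combination of the $\hat p_i$. The distribution $\hat p_i$ is homogeneous of degree $-M-2i$, and*
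$$(\hat p_i,\gamma_t)=\binom{-M/2}{i}t^i. \tag{7}$$

*Proof.* (a) Regard $T$ as a generalized function on $(0,\infty)\times S_V$. It is annihilated by the vector fields of $\mathfrak{osp}(m|2n)$, which span the tangent sheaf of $S_V$. So it is locally independent of $w$. It is globally independent of $w$ because $O(m)$ is transitive on the body of $S_V$. Uniqueness holds because $\Sigma$ maps onto $C_c^\infty(0,\infty)$: multiply a function of $r$ by a function on $S_V$ with integral $1$.

(b) Here $\hat T$ is an invariant polynomial. Its homogeneous components are invariant, have even degree, and are constant on $S_V$. They are therefore multiples of the $p_i$. The homogeneity of $\hat p_i$ follows by scaling. Finally,
$$\int p_i\gamma_u\,dx=\frac1{i!}\partial_u^i\,u^{-M/2}=\binom{-M/2}{i}u^{-M/2-i}.$$
Combining this with $\hat\gamma_t=t^{-M/2}\gamma_{1/t}$ gives (7). $\square$

## 5. Averaging over the supergrassmannian

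We continue to assume $m\ge1$. Write
$$v=v(E,F),\qquad A=v(E',F),\qquad B=v(E,F'),$$
with the conventions $A=0$ if $k=0$ and $B=0$ if $d=0$.

For an invariant $T\in\mathcal S'(E)$, define an invariant distribution $I_ET\in\mathcal S'(V)$ by
$$(I_ET,\phi)=\int_{\mathrm{Gr}}\big(T,\phi(g\,\cdot)|_E\big)\,dg.$$
Define $I_F$ in the same way. These maps are continuous because the body of $\mathrm{Gr}$ is compact. In particular, they commute with taking Laurent coefficients.

Invariance of $dx$ gives the slice identity
$$\mathcal F_E\big[Rf(g,\cdot)\big](\xi)=\hat f(g\xi),\qquad \xi\in E. \tag{8}$$
For invariant $h\in\mathcal S'(E)$ we deduce
$$R^*h=\mathcal F(I_E\hat h),\qquad R^*(h*Rf)=(R^*h)*f. \tag{9}$$
The first identity follows by pairing (8) with $\hat h$ and integrating over $\mathrm{Gr}$. The second follows from $R[f(x+\cdot)](g,u)=Rf(g,u+(g^{-1}x)_E)$.

The next lemma is a super version of the Blaschke–Petkantschin formula.

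**Lemma 7.** *Let $k\ge1$. For invariant $T\in\mathcal S'(E)$,*
$$(I_ET)^{\rm rad}=A\,T^{\rm rad}.$$
*Moreover, $I_E\rho^E_\lambda=A\rho^V_{\lambda-D}$ as meromorphic families, and*
$$v\,\sigma_K=A\,\sigma_M. \tag{10}$$

*Proof.* The group $L=G_{E'}\times G_F$ is contained in both $H$ and $G_{V'}$. We have $H/L=S_E$, while $G_{V'}/L$ has volume $A$. For $\psi\in C^\infty(S_V)$, integrate $g\mapsto\psi(ge_1)$ over $G/L$, applying (2) to each of the two fibrations. This gives
$$\int_{\mathrm{Gr}}\int_{S_E}\psi(gw)\,dw\,dg=A\int_{S_V}\psi(w)\,dw.$$

Taking $\psi=1$ proves (10). Taking $\psi(w)=\phi(rw)$ and pairing with $T^{\rm rad}$ proves the first assertion. For the remaining assertion, integrate instead against $r^{\lambda+K-1}=r^{(\lambda-D)+M-1}$ with $\operatorname{Re}\lambda$ large. Then use (5) and continue analytically. $\square$

Put $\mu=I_E1$ and $\nu=I_F1$. By definition $\nu=R^*\delta_E$, where $\delta_E$ is the delta distribution on $E$. Hence (9) gives
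$$\nu=\hat\mu,\qquad R^*Rf=\nu*f.$$
The following proposition therefore determines $R^*R$ in all cases.

**Proposition 8.** *Away from the origin, $\mu=A|\xi|^{-D}$ and $\nu=B|x|^{-K}$. On all of $V$:*

* *if $K\notin\mathcal N$, then $\mu=A\rho_{-D}$;*
* *if $D\notin\mathcal N$, then $\nu=B\rho_{-K}$;*
* *if $K=-2j$ and $D=-2i$ both lie in $\mathcal N$, then $\mu=A\tau_D\,p_i+B\tau_K\,\hat p_j$.*

*In the last case,*
$$v=A\frac{\tau_M}{\tau_K}+B\frac{\tau_M}{\tau_D}. \tag{11}$$

*Proof.* If $k\ge1$, the constant $1$ on $E$ has radial part $r^{K-1}$. By Lemma 7, $\mu=A|\xi|^{-D}$ away from $0$. If $k=0$, then $\mu$ is supported at $0$, in agreement with $A=0$. The same argument applies to $\nu$.

If $K\notin\mathcal N$, then $k\ge1$ and $\rho_0^E=1$ by Lemma 5. Lemma 7 at $\lambda=0$ gives the first case. The second case is symmetric.

In the third case, $|\xi|^{2i}=\tau_Dp_i$. The distribution $\mu-A\tau_Dp_i$ is invariant, supported at $0$, and homogeneous of degree $-D=-M-2j$. By Lemma 6 it equals $c\hat p_j$ for some constant $c$. Taking Fourier transforms,
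$$\nu=A\tau_D\hat p_i+c\,p_j.$$
Away from $0$ we know that $\nu=B\tau_Kp_j$. Hence $c=B\tau_K$.

Finally, $(\mu,\gamma_1)=v$, because $\gamma_1$ is invariant and has integral $1$ over $E$. Formula (7) now gives
$$v=(A\tau_D+B\tau_K)\binom{i+j}{i}.$$
Since $\tau_K\tau_D\binom{i+j}{i}=\tau_M$, this is (11). $\square$

When $K,D\in\mathcal N$, relation (10) says only $0=0$. Relation (11) supplies the missing recursion.

## 6. Proof of Theorem 2

Put $\tilde v(E,F)=v(E,F)\,\Omega_K\Omega_D/\Omega_M$. We prove $\tilde v=C$ by induction on $m=k+d$.

**The case $m=0$.** Here $\mathrm{Gr}$ is an ordinary quaternionic Grassmannian. Its volume is $U_n/(U_aU_b)$, where $U_n$ is the volume of $USp(2n)$ for the metric $\frac12\operatorname{tr}(X^*X)$.

Consider $USp(2n)/USp(2n-2)=S^{4n-1}$. The induced metric equals the round metric in the three Hopf directions, and twice the round metric in the other $4n-4$ directions. Hence
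$$\frac{U_n}{U_{n-1}}=2^{2n-2}\,\frac{2\pi^{2n}}{(2n-1)!}.$$
The reflection and duplication formulas for $\Gamma$ give
$$\frac{\Omega_{-2n}}{\Omega_{-2n+2}}=\frac1{\tau_{-2n+2}\,\tau_{-2n+1}}=-\frac{2^{2n-2}\pi^{2n-1}}{(2n-1)!}.$$
Thus $U_n=(-2\pi)^n\Omega_{-2n}$, and $\tilde v=1=C$.

**The inductive step.** We use two immediate properties of the defect. First, $\operatorname{df}V\ge\operatorname{df}E+\operatorname{df}F$. Second, removing an even coordinate lowers the defect by one if the superdimension lies in $\mathcal N$, and otherwise leaves it unchanged.

Suppose $K\notin\mathcal N$. Then $k\ge1$ and $\operatorname{df}E'=\operatorname{df}E$.

* If $M\notin\mathcal N$, then (10) gives $\tilde v(E,F)=\tilde v(E',F)$. Also $\operatorname{df}V'=\operatorname{df}V$, so $C(E,F)=C(E',F)$.
* If $M\in\mathcal N$, then (10) gives $v=0$. Also $\operatorname{df}V=\operatorname{df}V'+1>\operatorname{df}E+\operatorname{df}F$, so $C(E,F)=0$.

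The case $D\notin\mathcal N$ is symmetric.

Suppose finally that $K,D\in\mathcal N$. The defects of $E,F,V$ are then $k/2,d/2,m/2$. Each drops by one when an even coordinate is removed. By (11) and the inductive hypothesis,
$$\tilde v(E,F)=\tilde v(E',F)+\tilde v(E,F')=\binom{m/2-1}{d/2}+\binom{m/2-1}{d/2-1}=\binom{m/2}{d/2}.$$
The first summand is zero if $k=0$, and the second is zero if $d=0$. This completes the induction.

**Non-vanishing.** We have $\operatorname{df}V=n+\min(\lfloor M/2\rfloor,0)$. Put $s=\lfloor K/2\rfloor$ and $t=\lfloor D/2\rfloor$. The defects add exactly when
$$\min(\lfloor M/2\rfloor,0)=\min(s,0)+\min(t,0).$$
If $KD$ is even, then $\lfloor M/2\rfloor=s+t$, and equality holds exactly when $s,t\ge0$ or $s,t\le0$. If $KD$ is odd, then $\lfloor M/2\rfloor=s+t+1$, and equality holds exactly when $s,t\ge0$. This is the stated criterion. $\square$

## 7. Proof of Theorem 1

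If $k=0$, then (8) shows that $Rf=0$ whenever $\hat f$ vanishes near the origin. So $R$ is not injective. From now on let $k\ge1$. Injectivity will follow from (d).

**(a)** The Fourier transform of $R^*Rf$ is $\mu\hat f$. By Proposition 8, the expression under the limit in (3) is
$$(2\pi)^DA\,\mathcal F^{-1}\big[\chi(\underline\xi/\varepsilon)\hat f\big].$$
By dominated convergence in each Grassmann coefficient, it tends to $(2\pi)^DAf$ uniformly with all derivatives.

**(b)** By Lemma 5 applied to $E$, the distribution $\hat h_0$ is the constant Laurent term of $\rho^E_\lambda$ at $\lambda=D$. Take constant terms in $I_E\rho^E_\lambda=A\rho^V_{\lambda-D}$ and apply Lemma 5 to $V$. This gives
$$I_E\hat h_0=A\rho_0^V=A(1-\hat P_V).$$
Both identities in (b) now follow from (9).

It remains to recover $P_V*f$ when $M=-2j$. Consider
$$Q_x(\xi)=\int_V\langle y-x,\xi\rangle^{2j}f(y)\,dy.$$
This is a homogeneous polynomial of degree $2j$ in $\xi$, so it is determined by its restriction to $S_V$. Using $\Delta_\xi^j\langle y,\xi\rangle^{2j}=(2j)!\,|y|^{2j}$ and the definition of $R$, we obtain
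$$\begin{aligned}(P_V*f)(x)&=\frac{(-\pi)^j}{j!\,(2j)!}\,\Delta_\xi^jQ_x,\\ Q_x(ge_1)&=\int_E\big(u_1-\langle x,ge_1\rangle\big)^{2j}Rf(g,u)\,du.\end{aligned} \tag{12}$$

**(c)** Apply Theorem 2 to the pair $(E',F)$, whose superdimensions are $K-1$ and $D$.

**(d)** We use the classical reduction to hyperplanes in slices. Write $V=E'\oplus W$ with $W=\mathbb Re_1\oplus F$, and put $f_{u'}=f(u'+\cdot)|_W$ for $u'\in E'$. For $g\in G_W$ and $w=ge_1$, the function
$$\varphi_{u'}(w,p):=Rf(g,u'+pe_1)=\int_Ff_{u'}\big(g(pe_1+y)\big)\,dy$$
is the hyperplane transform of $f_{u'}$ on $W$.

Apply (b) to $W=\mathbb Re_1\oplus F$, where the constant is $v(0,F)=1$. If $h_W$ denotes the kernel $h_0$ for this decomposition, then for $x\in W$,
$$f(u'+x)=\frac12\int_{S_W}(h_W*\varphi_{u'})\big(w,\langle x,w\rangle\big)\,dw+(P_W*f_{u'})(x). \tag{13}$$
The last term is computed from $\varphi_{u'}$ by (12), applied on $W$. $\square$

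## 8. Proof of Theorem 3

**(1)⇒(2).** Take $\mathcal L\varphi=R^*(h*\varphi)$ and use (9).

**(2)⇒(1).** The functional $\varphi\mapsto(\mathcal L\varphi)(0)$ is a $G$-invariant distribution on $\Xi$. Regard it as a generalized function by means of the invariant density $dg\,du$, and pull it back along the submersion $G\times E\to\Xi$. The pullback is left invariant, so it has the form $1\otimes h$. It is also $H$-invariant, so $h$ is $G_E$-invariant.

In a local trivialization of $\Xi$, test against $\psi(g)\phi(u)$, with $\psi$ compactly supported and of integral $1$. Continuity of $\mathcal L$ shows that $h$ is tempered. By density of compactly supported functions,
$$(\mathcal L\varphi)(0)=\int_{\mathrm{Gr}}\big(h,\varphi(g,\cdot)\big)\,dg\qquad\text{for all }\varphi\in\mathcal S(\Xi).$$
Taking $\varphi=Rf$ gives $R^*h=\delta$.

**(1)⇒(3).** By (9), $I_E\hat h=1$. Lemma 7 gives $A\,\hat h^{\rm rad}=r^{M-1}$. Hence $A\ne0$, which is condition (4).

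Suppose now that $M=-2j\in\mathcal N$. We must show that $D=0$. The radial part of $\hat h_0$ is $r^{D+K-1}=r^{M-1}$. By Lemma 6 there are constants $\alpha_i$ with
$$A\hat h=\hat h_0+\sum_i\alpha_i\,\hat p_i^E.$$
Applying $I_E$ and Theorem 1(b) gives $A\hat p_j^V=\sum_i\alpha_iI_E\hat p_i^E$. Pair this with $\gamma_t$ and use (7) on both $V$ and $E$:
$$A\,t^j=v\sum_i\alpha_i\binom{-K/2}{i}t^i.$$
Therefore $v\ne0$ and $\binom{-K/2}{j}\ne0$.

Since $\sigma_M=0$ and $v\neq0$, equation (10) forces $K\in\mathcal N$. The binomial condition then gives $-K/2\ge j$. So $D=M-K$ is even and nonnegative. But (4) together with $K\le0$ gives $D\le1$. Thus $D=0$.

**(3)⇒(1).** If $M\notin\mathcal N$, take $h=h_0/A$.

Otherwise $D=0$ and $M=K=-2j$, so $v\ne0$ by Theorem 2. The distribution $I_E\hat p_j^E$ is invariant, supported at $0$, and homogeneous of degree $-M-2j$. By Lemma 6 it is a multiple of $\hat p_j^V$. Pairing with $\gamma_1$ shows that the multiple is $v$. By (9), $R^*p_j^E=vP_V$. Hence
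$$h=\frac{h_0}{A}+\frac{p_j^E}{v}$$
satisfies $R^*h=\delta$. $\square$

## 9. Proof of Corollary 4

Take $E=\mathbb R^{1|0}$. Then $A=1$, $D=-N-1$ and $P_V=0$. The family defining $h_0$ is holomorphic at $\lambda=D$. By the reflection and duplication formulas,
$$h_0(p)=\frac{\sigma_{N+1}}{\sigma_{-N}}|p|^N=2c_N|p|^N.$$
Since $\int_{\mathrm{Gr}}=\frac12\int_{S_V}$ on functions invariant under $w\mapsto-w$, Theorem 1(b) gives the first two formulas.

For $\zeta=p+\mathrm ix_0\notin\mathbb R$, use the principal logarithm to define
$$\psi(\zeta)=\frac{c_N}{2\pi\mathrm i}\,\zeta^N\log(-\zeta^2)=\psi_1(p,x_0)+\mathrm i\psi_2(p,x_0),$$
with $\psi_1,\psi_2$ real. The formula for $\Phi$ means
$$\Phi=\int_{S_V}\big[\psi_1(\langle x,w\rangle,x_0)-\mathbf w\,\psi_2(\langle x,w\rangle,x_0)\big]\,dw.$$
The functions $\psi_1,\psi_2$ are polynomially bounded, so $\Phi$ is a tempered distribution.

The function $\psi$ is holomorphic off the real axis. Its jump across the axis is $\psi(p+\mathrm i0)-\psi(p-\mathrm i0)=-c_N|p|^N$. Therefore
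$$(\mathrm i\partial_p-\partial_{x_0})\psi=c_N|p|^N\delta(x_0).$$
On plane waves, $\partial_{\mathbf x}$ acts as $-\mathbf w\,\partial_p$, and $(-\mathbf w)^2=-1$ on $S_V$. The real and imaginary parts of the last identity thus give
$$(\partial_{\mathbf x}-\partial_{x_0})\Phi=\delta(x_0)\,c_N\int_{S_V}|\langle x,w\rangle|^N\,dw=\delta(x_0)\delta(x).$$

The difference of two tempered fundamental solutions is monogenic, hence annihilated by $\Delta+\partial_{x_0}^2$. Its Fourier transform is supported at the origin, so it is a polynomial. $\square$

## 10. Examples

**Backprojection can lose almost all information.** For lines in $\mathbb R^{3|2}$ we have $K=0$, $D=1$, $A=0$ and $B=1$. Proposition 8 gives $R^*Rf=\int f\,dx$, an operator of rank one. The transform $R$ is nevertheless injective and is inverted by (13). By Theorem 3, no continuous equivariant left inverse exists.

**Backprojection alone can invert the transform.** Suppose $M\ge1$ and $F=\mathbb R^{2b|2b}$. Then $D=0$, and Theorem 2 and Proposition 8 give
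$$R^*R=\binom nb\,\mathrm{id}.$$

**The polynomial term for hyperplanes is necessary.** For hyperplanes with $M\in\mathcal N$ we have $D=M-1\ne0$. By Theorem 3, no tempered distribution $h$ on $\mathbb R$ satisfies
$$\delta(x)=\int_{S_V}h(\langle x,w\rangle)\,dw.$$
Here one may assume that $h$ is even, since its odd part contributes nothing. Together with Theorem 1(b), this shows that such a decomposition exists if and only if $M\notin\{0,-2,-4,\dots\}$.

## References

[AH] A. Alldridge, J. Hilgert, *Invariant Berezin integration on homogeneous supermanifolds*, arXiv:0911.3251.

[AP] A. Alldridge, W. Palzer, *Non-Euclidean Fourier inversion on super-hyperbolic space*, arXiv:1604.05029.

[CDS] K. Coulembier, H. De Bie, F. Sommen, *Integration in superspace using distribution theory*, arXiv:0909.2544.

[DB] H. De Bie, *Fourier transform and related integral transforms in superspace*, arXiv:0805.1918.

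[Fu] B. Fuglede, *An integral formula*, Math. Scand. 6 (1958).

[GA] A. Guzmán Adán, *Generalized Cauchy–Kovalevskaya extension and plane wave decompositions in superspace*, arXiv:2005.03160.

[GS] I. M. Gel'fand, G. E. Shilov, *Generalized Functions, Vol. 1*, Academic Press, 1964.

[GSS] A. Guzmán Adán, I. Sabadini, F. Sommen, *On the Radon transform and the Dirac delta distribution in superspace*, arXiv, July 2021.

[He] S. Helgason, *The Radon Transform*, 2nd ed., Birkhäuser, 1999.

[SS] V. Serganova, A. Sherman, *Splitting quasireductive supergroups and volumes of supergrassmannians*, arXiv:2206.07693.

[SSV] V. Serganova, A. Sherman, D. Vaintrob, *Sylow theorems for supergroups*, arXiv:2404.11077.

[SV] V. Serganova, D. Vaintrob, *Localization for CS manifolds and volume of homogeneous superspaces*, arXiv:2212.07503.

[Vo] Th. Voronov, *On volumes of classical supermanifolds*, arXiv:1503.06542.
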